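\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\eop}{\hfill$\Box$}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Algebraic cuts by division of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let a one-dimensional torus $T$ act linearly on a projective variety
$X$.  In \cite{E-G}, Edidin and Graham carried Lerman's symplectic
cutting \cite{Lerman} over to this setting.  Their cut $X_c$ is a
quotient of the stable locus of $X\times\A^1$.  Their main theorem
\cite[Theorem 1]{E-G} says that $X_c$ is projective, and that it is
obtained by attaching the quotient $X_r=X^s/T$ to an open subset of
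$X$.  Their applications to Chow groups and to Kalkman's formula,
which we do not revisit, rest on this theorem.

The proof in \cite{E-G} passes to $X\times\P^1$, maps it finitely to a
second projective space, and compares three stable loci, using
\cite{GIT} and \cite{B-P}.  A shorter route is now standard.  Since
$X\times\A^1$ is projective over an affine variety, geometric invariant
theory applies to it directly (cf.\ \cite{M-T}, \cite{G-H-H}), and
$X_c$ is $\Proj$ of a ring of invariants.  Cuts are treated through
this ring in \cite{Brown}, and the ``prunings'' of \cite{B-R-S-U} are a
two-sided version.  This route rests on three general theorems: finite
generation of invariants (in \cite[Lemma 3.2]{B-R-S-U}, Gordan's
lemma), the Hilbert--Mumford criterion, and Mumford's theorem on the
existence of geometric quotients.

The aim of this note is to prove the theorem with none of the three,
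and with no compactification.  We keep the standard ring of invariants,
and count the coordinate on $\A^1$ as one more variable of negative
weight.  The proof then comes down to one remark: \emph{all but finitely
many invariant monomials are divisible by one of the obvious invariant
monomials in two variables.}  This gives projectivity and the stable
locus in the same step.  It also gives affine charts on which the
quotient can be checked by hand.  Even the existence and projectivity
of $X_r$, which \cite{E-G} takes from geometric invariant theory, come
out of the argument.

The devices themselves are old.  The remark is a crude form of the
bounds for minimal solutions of one linear Diophantine equation
(\cite{Huet}, \cite{H-W}), and the substitution in Lemma \ref{l.unit}
is the one used to construct $\Proj$ in \cite[\S 2.3]{EGA}.  Our point
is that they suffice for the whole theorem.

We work over an arbitrary field $k$, with $T=\mathbb{G}_m$.  We fix a
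finite-dimensional representation $V$ of $T$ and a nonempty invariant
locally closed subscheme $X\subset\P(V)$, which may be singular or
nonreduced.  A function $f$ has weight $l$ if $f(gp)=g^lf(p)$.  Besides
the construction of $\Proj$ and its functoriality, we use two basic
facts.  If $S$ is a finitely generated nonnegatively graded algebra with
$S_0=k$, then $\Proj S$ is projective.  If $X$ is closed, its
homogeneous coordinate ring agrees with $\bigoplus_d H^0(X,\co(d))$ in
high degrees.

\section{Algebraic cuts}

\subsection{Review of quotients}

An invariant morphism $\pi:U\to Y$ is a \emph{geometric quotient} if it
is surjective, its geometric fibers are the orbits, $Y$ has the quotient
topology, and $\co_Y$ is the sheaf of invariant functions.  Such a
quotient is unique.  It restricts, on any invariant open subset of $U$,
to a geometric quotient onto an open subset of $Y$.

A point is \emph{stable} for a linearized line bundle if it has an
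affine neighborhood $\{\sigma\neq0\}$ in which orbits are closed and
stabilizers are finite, where $\sigma$ is an invariant section of a
positive power of the bundle.

\begin{lemma}\label{l.unit}
Let $T$ act on an affine scheme $\Spec B$ of finite type, with weight
decomposition $B=\bigoplus B_l$.  If $B$ has a unit $u$ of weight $e>0$,
then $\pi:\Spec B\to\Spec B_0$ is a geometric quotient, the orbits are
closed, and the stabilizers are finite.
\end{lemma}

Proof: The stabilizers lie in $\mu_e$.  Since $B_0$ is a direct summand
of the $B_0$-module $B$, no fiber of $\pi$ is empty.  An invariant
closed set is defined by weight vectors, and $f\in B_l$ has the same
zeros as $f^eu^{-l}\in B_0$.  So every invariant closed set is the
inverse image of a closed set, and $\Spec B_0$ has the quotient
topology.

The same holds over any algebraically closed extension of $k$.  There,
two points with the same image therefore have the same orbit closure.
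As an orbit is open in its closure, they have the same orbit.  Thus the
orbits are the fibers, and are closed.  Finally, $(B_f)_0=(B_0)_f$ for
$f\in B_0$.  \eop

\subsection{Cutting at zero}

As in \cite{E-G}, suppose that $0$ is not a weight of $V$.  Choose
coordinates $x_1,\dots,x_m$ and $y_1,\dots,y_n$ on $V$, where $x_i$ has
weight $a_i>0$ and $y_j$ has weight $-b_j<0$.  Put
$$
X_{>0}=X\cap\{x\neq0\},\qquad X^s=X\cap\{x\neq0,\ y\neq0\},\qquad
X_r=X^s/T .
$$
The antidiagonal torus $A\subset T\times T$ acts on $X\times\A^1$ by
$g\cdot(p,w)=(gp,g^{-1}w)$.  Let $(X\times\A^1)^s$ be its stable locus
for the pullback $\cl$ of $\co(1)$.  If $X$ is not closed, stability
means stability in $\overline X\times\A^1$.  (The description of $X^s$
by weights in \cite{E-G} presupposes this convention.)

\begin{defn}[\cite{E-G}]
The algebraic cut is $X_c=(X\times\A^1)^s/A$, on which $g\in T$ acts
through $(g,1)\in T\times T$.
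\end{defn}

The theorem of Edidin and Graham is as follows.  The proof will also
show that $X_c$ and $X_r$ exist as geometric quotients.

\begin{thm}\label{t.cut}
$(a)$ The cut $X_c$ is projective whenever $X$ is.

$(b)$ $X_c$ is the disjoint union of the images of an open embedding
$i_c:X_{>0}\to X_c$ and a closed embedding $j_c:X_r\to X_c$.  Both are
$T$-equivariant, the action on $X_r$ being trivial.

$(c)$ $X_r$ has an open neighborhood in $X_c$ isomorphic to
$X^s\times^T\A^1$, in which it is the zero section of
$X^s\times^T\A^1\to X_r$.
\end{thm}

Proof: Suppose first that $X$ is projective, with homogeneous coordinate
ring $R$.  Call the coordinate on $\A^1$ $y_0$.  It has degree $0$ and
$A$-weight $-b_0$, where $b_0=1$, and from now on $j$ runs from $0$ to
$n$.  We have $X\times\A^1=\Proj R[y_0]$.  The graded ring $S=R[y_0]^A$
is spanned by the images of the monomials
$\prod x_i^{\alpha_i}\prod y_j^{\beta_j}$ with
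\begin{equation}\label{e.balance}
\sum_i a_i\alpha_i=\sum_j b_j\beta_j .
\end{equation}
In particular $S_0=k$.  Among these invariant monomials are the
$$
z_{ij}=x_i^{b_j}y_j^{a_i},
$$
which have positive degree.

\emph{All but finitely many invariant monomials are divisible by some
$z_{ij}$.}  Indeed, let $N$ be the largest of the $a_i$ and $b_j$.  If
some $\alpha_i\geq N$ and some $\beta_j\geq N$, then $z_{ij}$ divides the
monomial.  Otherwise one side of (\ref{e.balance}) is at most
$(m+n+1)N^2$.  Then so is the other, which leaves finitely many
possibilities.

Dividing an invariant monomial by $z_{ij}$ leaves an invariant monomial
of smaller degree.  So $S$ is generated by the $z_{ij}$ and the finitely
many exceptions, and $\Proj S$ is projective.  Moreover, a nonconstant
invariant monomial has infinitely many powers, so one of them is a
multiple of some $z_{ij}$ in $S$.  Hence the sets $D_+(z_{ij})$ cover
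$\Proj S$.  For the same reason, the open set $U\subset X\times\A^1$
where some element of $S$ of positive degree is nonzero is the union of
the affine sets $U_{ij}=\{x_iy_j\neq0\}$.  Separating $j=0$ from $j>0$,
we get
\begin{equation}\label{e.U}
U=(X_{>0}\times T)\ \cup\ (X^s\times\A^1),
\end{equation}
where $T$ is identified with $\A^1-\{0\}$.

The inclusion $S\subset R[y_0]$ defines a morphism $\pi:U\to\Proj S$
with $\pi^{-1}D_+(z_{ij})=U_{ij}$.  Since $z_{ij}$ is invariant, the ring
$S_{(z_{ij})}$ of $D_+(z_{ij})$ is the weight zero part of the ring
$R[y_0]_{(z_{ij})}$ of $U_{ij}$.  The latter has a unit of positive
weight, namely $1/y_0$ if $j=0$ and $x_i/y_j$ if $j>0$.  By Lemma
\ref{l.unit}, $\pi$ is a geometric quotient and all points of $U$ are
stable.  No other point is stable, because an invariant section of
$\cl^d$, $d>0$, has a power in $S$.  Thus $X_c=\Proj S$, which proves
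(a).

Parts (b) and (c) are read off from (\ref{e.U}).  The automorphism
$(p,w)\mapsto(wp,w)$ of $X_{>0}\times T$ turns the action of $A$ into
translation on the second factor.  So $(p,w)\mapsto wp$ identifies the
open set $\pi(X_{>0}\times T)$ with $X_{>0}$.  Its inverse
$i_c(p)=\pi(p,1)$ is clearly equivariant.

The proof of (a), with $y_0$ omitted, shows that $X_r=\Proj R^T$.
Setting $y_0=0$ gives a surjection $S\to R^T$, and hence a closed
embedding $j_c$, which sends the orbit of $p\in X^s$ to $\pi(p,0)$.  It
is equivariant because $(g,1)$ and $(g,g^{-1})\in A$ act alike on
$X^s\times\{0\}$.  By (\ref{e.U}), $U$ is the disjoint union of the
invariant sets $X_{>0}\times T$ and $X^s\times\{0\}$.  As the fibers of
$\pi$ are orbits, this proves (b).  The neighborhood in (c) is
$$
\pi(X^s\times\A^1)=(X^s\times\A^1)/A=X^s\times^T\A^1 .
$$

If $X$ is only quasiprojective, apply the above to its scheme-theoretic
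closure $\overline X$.  Then $(X\times\A^1)^s$ is an invariant open
subset of $(\overline X\times\A^1)^s$, so $X_c$ exists as an open subset
of $\overline X_c$.  Restricting (b) and (c) for $\overline X$ to this
open subset gives (b) and (c) for $X$.  \eop

\subsection{Cutting at a rational point}

Now let $q=a/r$, with $r>0$, be a rational number which is not a weight
of $V$; the weight $0$ is allowed.  The cut $X_c(q)$ of \cite{E-G} is
defined by a bundle $\cl(q)$.  This is $\cl^r$, linearized so that a
monomial of degree $rd$ is an invariant section of $\cl(q)^d$ exactly
when its $A$-weight is $ad$.  The sets $X_{>q}$ and $X^s(q)$ are defined
by sorting the coordinates on $V$ into those of weight greater than $q$
and those of weight less than $q$.

Theorem \ref{t.cut} holds for $X_c(q)$, $X_{>q}$ and
$X_r(q)=X^s(q)/T$, with the same proof.  Subtract $q$ from the weight of
each coordinate on $V$, and keep $b_0=1$.  The $a_i$ and $b_j$ are now
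positive elements of $\frac1r\Z$.  Let $S$ be spanned by the monomials
satisfying (\ref{e.balance}), put $z_{ij}=x_i^{rb_j}y_j^{ra_i}$, and let
$N$ be the largest of the $ra_i$ and $rb_j$.  For large $d$, the
invariant sections of $\cl(q)^d$ form $S_{rd}$.  The shift does not
change the weight of a fraction of degree zero, so Lemma \ref{l.unit}
applies to the charts $U_{ij}$ as before.  The rest of the proof is
unchanged.

\end{document}
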